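\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[top=3.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^{2}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[An elementary proof of the lack of smoothing on $\mathbb{S}^2$]{An elementary proof of the lack of smoothing for the second Picard iteration of NLS on the $2d$ sphere}
\author{Claude}
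\date{Autonomous unpublished manuscript}


\begin{abstract}
We revisit a theorem of Burq, Camps, Latocca, Sun and Tzvetkov: for the Wick ordered cubic Schr\"odinger equation on $\mathbb{S}^2$ with Gaussian initial data, the second Picard iteration is no smoother than the data. We deduce it from one exact correlation and two applications of the Cauchy--Schwarz inequality, one on the probability space and one on the sphere. The argument needs neither semiclassical calculus nor an upper bound on any part of the nonlinearity. It gives explicit constants, and it removes the restriction $\alpha>\frac12$ on the decay rate of the data.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}

\subsubsection{The deterministic theory}
At low regularity, the Cauchy problem for the cubic nonlinear Schr\"odinger equation (NLS) on a compact surface depends on the geometry. On the square torus, Bourgain \cite{Bou93} solved it locally in $H^s$ for every $s>0$. On the sphere, Burq, G\'erard and Tzvetkov obtained a uniformly continuous flow for $s>\frac14$ \cite{BGT05}, and showed that spherical harmonics concentrating on the equator destroy uniform continuity below this threshold \cite{BGT02}.

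\subsubsection{Random initial data}
Since the works of Bourgain \cite{Bou96} and Burq--Tzvetkov \cite{BT08}, randomizing the data has been a standard way to go below deterministic thresholds. One writes the solution as the linear evolution plus a smoother remainder. The first thing to check is that the second Picard iteration gains regularity, as it does for the Wick ordered NLS on $\mathbb{T}^2$. Oh \cite{Oh11} showed that there is no such gain for the Szeg\H{o} equation, and Burq, Camps, Latocca, Sun and Tzvetkov \cite{BCLST} showed that there is none for NLS on $\Sph$. This explains why the probabilistic solutions on the sphere constructed in \cite{BCST}, and further studied in \cite{MSSZZ}, call for the random averaging operators of \cite{DNY}. The purpose of this note is to give a short proof of the main theorem of \cite{BCLST}.

\subsection{Set up and main result}
We equip $\Sph$ with its uniform probability measure $\sigma$, write $\langle f\mid h\rangle=\int f\overline{h}\dd\sigma$, and consider
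\begin{equation}
\tag{NLS}
i\partial_t u+(\Delta-1)u=\mathcal{N}(u)\,,\qquad \mathcal{N}(u):=\big(|u|^2-2\|u\|_{L^2}^2\big)u\,.
\end{equation}
Its second Picard iteration is
\begin{equation}
\label{eq:picard}
\mathcal{I}(t,u_0)=-i\int_0^t\e^{i(t-t')(\Delta-1)}\mathcal{N}\big(\e^{it'(\Delta-1)}u_0\big)\dd t'\,.
\end{equation}
For $n\geq0$, let $\pi_n$ be the orthogonal projector onto the space $\mathcal{E}_n$ of spherical harmonics of degree $n$. This space has dimension $2n+1$, and $1-\Delta$ acts on it as multiplication by $\lambda_n^2=n^2+n+1$. We set
\[
\|f\|_{H^s}^2=\sum_{n\geq0}\lambda_n^{2s}\|\pi_nf\|_{L^2}^2\,,\qquad P_{\leq N}=\sum_{\lambda_n\leq N}\pi_n\,.
\]
Here $N$ is a positive integer. As $n<\lambda_n\leq n+1$, the condition $\lambda_n\leq N$ simply means $n<N$.

Take an orthonormal basis $(\mathbf{b}_{n,k})_{|k|\leq n}$ of each $\mathcal{E}_n$, and independent standard complex Gaussian variables $g_{n,k}$ on a probability space $(\Omega,\mathcal{F},\mathbb{P})$, normalized by $\E|g_{n,k}|^2=1$. For $\alpha\in\R$, the random initial datum is
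\begin{equation}
\label{eq:data}
\phi_\alpha^\omega=\sum_{n\geq0}\lambda_n^{-\alpha}\sum_{|k|\leq n}g_{n,k}(\omega)\,\mathbf{b}_{n,k}\,.
\end{equation}
Almost surely, it lies in $H^s$ exactly when $s<\alpha-1$. We abbreviate $\mathcal{I}_N(t):=\mathcal{I}(t,P_{\leq N}\phi_\alpha^\omega)$.

\begin{theorem}
\label{th:main}
For every $\alpha\in\R$, $t\in\R$ and $N\geq100$,
\begin{equation}
\label{eq:main}
\|\mathcal{I}_N(t)\|_{L^2(\Omega;H^{\alpha-1}(\Sph))}\geq\frac{3^{-\alpha}}{10}\,|t|\,(\ln N)^{\frac12}\,.
\end{equation}
\end{theorem}

Let us comment on this statement.
\begin{itemize}
\item Theorem 1.1 of \cite{BCLST} is the case $\alpha>\frac12$, $t\geq0$, with unspecified constants $\eta$ and $N_0$ in place of $3^{-\alpha}/10$ and $100$. Its authors left open whether the threshold $\frac12$ is only technical. Theorem~\ref{th:main} shows that it is.
\item Smoothing fails on each eigenspace separately. By \eqref{eq:shell} below, for $9\leq n<N$,
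\[
\|\pi_n\mathcal{I}_N(t)\|_{L^2(\Omega;L^2)}\geq\frac{3^{-\alpha}}{10}\,|t|\,\|\pi_n\phi_\alpha^\omega\|_{L^2(\Omega;L^2)}\,.
\]
\item The divergence also holds in probability, see Remark~\ref{rem:proba}.
\end{itemize}

The mechanism behind Theorem~\ref{th:main} was found in \cite{BCLST}, and we borrow it from there: a harmonic of high degree and high order lives near the equator, and it interacts resonantly with the harmonics of degree one. To exploit it, the proof in \cite{BCLST} splits $\mathcal{I}_N$ into three sums according to the pairings of the frequencies. The first sum is shown to be orthogonal to the other two. The third is bounded from above through $L^6$ estimates on random harmonics, which is where $\alpha>\frac12$ is needed. The second is bounded from below on a suitable event, by means of a concentration estimate obtained from a semiclassical parametrix.

We do not split $\mathcal{I}_N$. Instead, we correlate its coefficient of index $(n,k)$ with the single random variable $g_{n,k}(|g_{1,0}|^2-1)$. This picks out one resonant interaction and annihilates all the others, so that no remainder is left to estimate. Such a projection is a standard use of the orthogonality of Wick polynomials (see \cite{Jan97}). The correlation only involves the average of $1-3\cos^2\theta$ against the squared modulus of a harmonic. To bound this average, the parametrix can be replaced by the familiar comparison between angular momentum and kinetic energy.

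\subsection*{Organization of the article}
Section~\ref{sec:harm} contains the estimate on spherical harmonics, and Section~\ref{sec:prep} the computation of a Gaussian moment. They are combined in Section~\ref{sec:proof}. The only outside input to the proof is the textbook description \eqref{eq:Y} of the spherical harmonics.

\section{Spherical harmonics}
\label{sec:harm}

\subsection{The standard basis}
Let $\theta\in(0,\pi)$ be the colatitude and $\varphi$ the longitude. The usual spherical harmonics $(Y_{n,k})_{|k|\leq n}$ form an orthonormal basis of $\mathcal{E}_n$, and they satisfy
\begin{equation}
\label{eq:Y}
-\Delta Y_{n,k}=n(n+1)Y_{n,k}\,,\qquad \partial_\varphi Y_{n,k}=ikY_{n,k}\,,\qquad Y_{1,0}=\sqrt3\cos\theta\,.
\end{equation}

\subsection{Concentration near the equator}
We measure the deviation of $|Y_{n,k}|^2$ from the uniform density by
\begin{equation}
\label{eq:m}
m_{n,k}:=\int_{\Sph}\big(1-|Y_{1,0}|^2\big)|Y_{n,k}|^2\dd\sigma=3\|\sin\theta\,Y_{n,k}\|_{L^2}^2-2\,.
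\end{equation}

\begin{lemma}
\label{lem:conc}
For every $n\geq9$, we have $\displaystyle\sum_{|k|\leq n}m_{n,k}^2\geq\frac{n+1}{180}$.
\end{lemma}

\begin{proof}
Write $Y=Y_{n,k}$. Since $|\nabla Y|^2=|\partial_\theta Y|^2+|\partial_\varphi Y|^2/\sin^2\theta$, we have $|k|\,|Y|\leq\sin\theta\,|\nabla Y|$ pointwise. Multiply by $|Y|$, integrate, and apply the Cauchy--Schwarz inequality:
\[
|k|\leq\|\sin\theta\,Y\|_{L^2}\|\nabla Y\|_{L^2}=\sqrt{n(n+1)}\;\|\sin\theta\,Y\|_{L^2}\,.
\]
Hence, when $n\geq9$ and $|k|\geq\frac{9}{10}n$,
\[
m_{n,k}\geq\frac{3k^2}{n(n+1)}-2\geq3\Big(\frac{9}{10}\Big)^3-2>\frac16\,.
\]
There are $2(\lfloor n/10\rfloor+1)\geq(n+1)/5$ such orders $k$, and each contributes at least $1/36$ to the sum.
\end{proof}

\section{Preparations}
\label{sec:prep}

\subsection{Choice of the basis}
Changing the orthonormal basis of $\mathcal{E}_n$ multiplies the vector $(g_{n,k})_{|k|\leq n}$ by a deterministic unitary matrix, and this preserves its law. We may therefore assume that $\mathbf{b}_{n,k}=Y_{n,k}$ in \eqref{eq:data}. From now on, the letters $a,b,c,j,\ell$ stand for pairs $(n,k)$, and $\lambda_a:=\lambda_n$ when $a=(n,k)$.

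\subsection{A Gaussian moment}
Fix $\ell:=(1,0)$. For $j\neq\ell$, define
\[
X_j:=g_j\big(|g_\ell|^2-1\big)\,.
\]
The variables $g_j$ and $g_\ell$ are independent, $\E|g_\ell|^2=1$ and $\E|g_\ell|^4=2$. Thus $\E|X_j|^2=1$.

\begin{lemma}
\label{lem:moment}
The expectation $\E\big[g_a\overline{g_b}g_c\overline{X_j}\big]$ equals $1$ if $(a,b,c)$ is $(j,\ell,\ell)$ or $(\ell,\ell,j)$, and it vanishes for every other triple.
\end{lemma}

\begin{proof}
Multiplying one of the Gaussians by a constant of modulus one changes neither their joint law nor $|g_\ell|^2$. So the expectation of $g_ag_c\,\overline{g_bg_j}\,(|g_\ell|^2-1)$ vanishes unless $(a,c)=(j,b)$ or $(a,c)=(b,j)$. In these cases it is
\[
\E\big[|g_j|^2|g_b|^2(|g_\ell|^2-1)\big]\,.
\]
If $b\neq\ell$, the last factor is centered and independent of the other two, and we get $0$. If $b=\ell$, we get $\E|g_\ell|^4-\E|g_\ell|^2=1$.
\end{proof}

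\section{Proof of the main theorem}
\label{sec:proof}

\subsection{Extracting the resonant interaction}

\begin{proposition}
\label{prop:corr}
Let $j=(n,k)$ with $2\leq n<N$. For all $\alpha,t\in\R$,
\begin{equation}
\label{eq:corr}
\E\Big[\langle\mathcal{I}_N(t)\mid Y_j\rangle\,\overline{X_j}\Big]=2it\,\e^{-it\lambda_n^2}\,3^{-\alpha}\lambda_n^{-\alpha}\,m_{n,k}\,.
\end{equation}
\end{proposition}

\begin{proof}
The linear evolution of the truncated datum is the finite sum
\[
u(t')=\sum_{\lambda_a\leq N}g_af_a\,,\qquad f_a=f_a(t'):=\lambda_a^{-\alpha}\e^{-it'\lambda_a^2}\,Y_a\,,
\]
in which both $j$ and $\ell$ occur. Consequently,
\[
\mathcal{N}(u(t'))=\sum_{a,b,c}g_a\overline{g_b}g_c\,\big(f_a\overline{f_b}-2\langle f_a\mid f_b\rangle\big)f_c\,.
\]
Multiply by $\overline{X_j}$ and take the expectation. By Lemma~\ref{lem:moment}, two triples survive. The triple $(j,\ell,\ell)$ gives $|f_\ell|^2f_j$, because $f_j\perp f_\ell$. The triple $(\ell,\ell,j)$ gives $(|f_\ell|^2-2\|f_\ell\|_{L^2}^2)f_j$. Adding them and using $\lambda_\ell^2=3$, we find
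\[
\E\big[\mathcal{N}(u(t'))\overline{X_j}\big]=2\big(|f_\ell|^2-\|f_\ell\|_{L^2}^2\big)f_j=-2\cdot3^{-\alpha}\lambda_n^{-\alpha}\e^{-it'\lambda_n^2}\big(1-|Y_{1,0}|^2\big)Y_j\,.
\]
The scalar product of this function with $Y_j$ is $-2\cdot3^{-\alpha}\lambda_n^{-\alpha}\e^{-it'\lambda_n^2}m_{n,k}$, by \eqref{eq:m}. On the other hand, \eqref{eq:picard} gives
\[
\langle\mathcal{I}_N(t)\mid Y_j\rangle=-i\int_0^t\e^{-i(t-t')\lambda_n^2}\,\langle\mathcal{N}(u(t'))\mid Y_j\rangle\dd t'\,.
\]
After correlation with $X_j$, the integrand no longer depends on $t'$, and \eqref{eq:corr} follows.
\end{proof}

\subsection{Conclusion}
Let $9\leq n<N$. As $\E|X_j|^2=1$, the identity \eqref{eq:corr} and the Cauchy--Schwarz inequality in $L^2(\Omega)$ give
\[
\E\big|\langle\mathcal{I}_N(t)\mid Y_{n,k}\rangle\big|^2\geq4t^2\,9^{-\alpha}\lambda_n^{-2\alpha}\,m_{n,k}^2\,.
\]
Summing over $k$ with Lemma~\ref{lem:conc}, we obtain
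\begin{equation}
\label{eq:shell}
\E\|\pi_n\mathcal{I}_N(t)\|_{L^2}^2\geq\frac{9^{-\alpha}t^2}{45}\,(n+1)\lambda_n^{-2\alpha}\,.
\end{equation}
We multiply by $\lambda_n^{2\alpha-2}$, sum over $n$, and use $\lambda_n\leq n+1$. For $N\geq100$, this yields
\[
\E\|\mathcal{I}_N(t)\|_{H^{\alpha-1}}^2\geq\frac{9^{-\alpha}t^2}{45}\sum_{n=9}^{N-1}\frac1{n+1}\geq\frac{9^{-\alpha}t^2}{45}\ln\frac N{10}\geq\frac{9^{-\alpha}t^2}{90}\ln N\,.
\]
Taking square roots proves Theorem~\ref{th:main}.\qed

\begin{remark}
The proof of Proposition~\ref{prop:corr} applies to any orthonormal basis of eigenfunctions on a compact manifold of volume one, and the geometry enters only through the integrals $\int(1-|Y_\ell|^2)|Y_j|^2$. For the plane waves of a torus these integrals vanish, in agreement with the smoothing found in \cite{Bou96}.
\end{remark}

\begin{remark}
\label{rem:proba}
Carbery and Wright \cite[Theorem 8]{CW01} proved that, with an absolute constant $C$,
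\[
\mathbb{P}\big(|p(G)|\leq\varepsilon\,\E|p(G)|\big)\leq Cd\,\varepsilon^{1/d}
\]
for every $\varepsilon>0$, every standard Gaussian vector $G$ in any finite dimension, and every nonzero real polynomial $p$ of degree at most $d$. Now $\|\mathcal{I}_N(t)\|_{H^{\alpha-1}}^2$ is a polynomial of degree at most $6$ in the real and imaginary parts of finitely many $g_{n,k}$. So \eqref{eq:main} implies that, for $t\neq0$, $K>0$ and $N\geq100$,
\[
\mathbb{P}\big(\|\mathcal{I}_N(t)\|_{H^{\alpha-1}}\leq K\big)\leq6C\Big(\frac{100\cdot9^{\alpha}K^2}{t^2\ln N}\Big)^{\frac16}\,.
\]
The norms therefore tend to infinity in probability, and $\sup_N\|\mathcal{I}_N(t)\|_{H^{\alpha-1}}=\infty$ almost surely. We do not claim that they tend to infinity almost surely along the whole sequence.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bou93}
J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

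\bibitem{Bou96}
J.~Bourgain, \emph{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. \textbf{176} (1996), 421--445.

\bibitem{BCLST}
N.~Burq, N.~Camps, M.~Latocca, C.~Sun and N.~Tzvetkov, \emph{The second Picard iteration of NLS on the $2d$ sphere does not regularize Gaussian random initial data}, EMS Surv. Math. Sci. \textbf{12} (2025), 123--154; arXiv:2404.18241.

\bibitem{BCST}
N.~Burq, N.~Camps, C.~Sun and N.~Tzvetkov, \emph{Probabilistic well-posedness for the nonlinear Schr\"odinger equation on the $2d$ sphere I: positive regularities}, arXiv:2404.18229.

\bibitem{BGT02}
N.~Burq, P.~G\'erard and N.~Tzvetkov, \emph{An instability property of the nonlinear Schr\"odinger equation on $S^d$}, Math. Res. Lett. \textbf{9} (2002), 323--335.

\bibitem{BGT05}
N.~Burq, P.~G\'erard and N.~Tzvetkov, \emph{Bilinear eigenfunction estimates and the nonlinear Schr\"odinger equation on surfaces}, Invent. Math. \textbf{159} (2005), 187--223.

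\bibitem{BT08}
N.~Burq and N.~Tzvetkov, \emph{Random data Cauchy theory for supercritical wave equations I: local theory}, Invent. Math. \textbf{173} (2008), 449--475.

\bibitem{CW01}
A.~Carbery and J.~Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb{R}^n$}, Math. Res. Lett. \textbf{8} (2001), 233--248.

\bibitem{DNY}
Y.~Deng, A.~R.~Nahmod and H.~Yue, \emph{Invariant Gibbs measures and global strong solutions for nonlinear Schr\"odinger equations in dimension two}, Ann. of Math. (2) \textbf{200} (2024), 399--486.

\bibitem{Jan97}
S.~Janson, \emph{Gaussian Hilbert spaces}, Cambridge Tracts in Mathematics 129, Cambridge University Press, 1997.

\bibitem{MSSZZ}
F.~Meng, Y.~Song, C.~Sun, R.~Zhang and J.~Zheng, \emph{On the pointwise convergence of NLS flow on $\mathbb{S}^2$}, arXiv:2604.05851.

\bibitem{Oh11}
T.~Oh, \emph{Remarks on nonlinear smoothing under randomization for the periodic KdV and the cubic Szeg\H{o} equation}, Funkcial. Ekvac. \textbf{54} (2011), 335--365.

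\end{thebibliography}

\end{document}
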